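\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Neg}{\mathcal{R}}

\begin{document}

\title[A short proof of the classification of $(2,2)$-sign solitons]{A short proof of the classification of $(2,2)$-sign solitons for the damped nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns solutions of
\[
\partial_t^2u-\Delta u+2\alpha\partial_tu+u-|u|^{p-1}u=0
\]
on $\R^d$, with $\alpha>0$, $2\le d\le5$ and energy-subcritical $p>2$, that split into two positive and two negative ground states. Ishizuka proved that their centers form an alternating line or an alternating rhombus, and computed their expansions. We give a short proof of the full theorem. A rank-one argument for a $4\times4$ matrix identifies the shape of the configuration along a single sequence of times, and one monotone quantity for each shape extends this information to all large times. No preliminary estimate on the interaction of like-signed solitons is needed.
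\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
Let $\alpha>0$, $2\le d\le5$ and $p>2$, with $p<\frac{d+2}{d-2}$ if $d\ge3$. Our subject is the damped nonlinear Klein-Gordon equation
\begin{equation}\label{DNKG}\tag{DNKG}
\partial_t^2u-\Delta u+2\alpha\partial_tu+u-|u|^{p-1}u=0,\qquad (t,x)\in[0,\infty)\times\R^d.
\end{equation}
Solutions $\vec u=(u,\partial_tu)$ take values in $H^1(\R^d)\times L^2(\R^d)$; the local Cauchy theory in this space can be found in \cite{BRS}.

\subsection{Long-time behavior of multi-solitons}
The equation $-\Delta Q+Q-Q^p=0$ has exactly one positive radial solution $Q\in H^1(\R^d)$ \cite{K}, and the translates of $\pm Q$ are the solitons considered here. When a solution splits into distant solitons, their centers approximately follow a first-order system in which equal signs attract and opposite signs repel. One would like to know which shapes this system can produce.

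Two solitons have opposite signs and separate along a line, by work of C\^ote, Martel, Yuan and Zhao \cite{CMYZ}. C\^ote and Du \cite{CD} showed that the signs are never all equal. Ishizuka treated three solitons in \cite{I2}, four solitons with three equal signs in \cite{I3}, and two solitons of each sign in \cite{I4}. Our purpose is to simplify the proof of this last result.

\subsection{Main result}

\begin{definition}\label{def:soliton}
Let $K\ge2$. A global solution $\vec u$ of \eqref{DNKG} is a \emph{$K$-soliton solution} if, for some signs $\sigma_k=\pm1$ and centers $z_k:[0,\infty)\to\R^d$, the quantities
\[
N(t)=\Big\|u(t)-\sum_{k=1}^K\sigma_kQ(\cdot-z_k(t))\Big\|_{H^1}+\|\partial_tu(t)\|_{L^2},
\qquad D(t)=\min_{i\ne j}|z_i(t)-z_j(t)|
\]
satisfy $N\to0$ and $D\to\infty$ as $t\to\infty$. If $K=4$ and each sign occurs twice, $\vec u$ is a \emph{$(2,2)$-sign soliton solution}.
\end{definition}

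Let $c_\star=c_\star(d,\alpha,p)$ be the constant in \eqref{eq:F} below, and put
\[
\ell(t)=\log t-\frac{d-1}{2}\log\log t+c_\star .
\]

\begin{theorem}[Ishizuka \cite{I4}]\label{thm:main}
Let $\vec u$ be a $(2,2)$-sign soliton solution. There are $\sigma=\pm1$, $z_\infty\in\R^d$ and $z_1,\dots,z_4:[0,\infty)\to\R^d$ such that
\begin{equation}\label{eq:remainder}
\Big\|u(t)-\sigma\sum_{k=1}^4(-1)^kQ(\cdot-z_k(t))\Big\|_{H^1}+\|\partial_tu(t)\|_{L^2}\lesssim t^{-1},
\end{equation}
and one of the following holds as $t\to\infty$.
\begin{enumerate}
\item For some $\omega_\infty\in S^{d-1}$ and $k=1,\dots,4$,
\[
z_k=z_\infty+\Big\{\Big(k-\frac52\Big)\ell+c_k\Big\}\omega_\infty+O\Big(\frac{\log\log t}{\log t}\Big),
\]
where $c_1=-c_4=\log3-\frac12\log2$ and $c_2=-c_3=\frac12\log2$.

\item For some orthogonal $u_\infty,v_\infty\in S^{d-1}$ and some $\varphi\in(\frac\pi6,\frac\pi3)$, the relations
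\begin{equation}\label{eq:rhombus}
\begin{aligned}
z_1&=z_\infty+d_1u_\infty,& z_2&=z_\infty+d_2v_\infty,\\
z_3&=z_\infty-d_1u_\infty,& z_4&=z_\infty-d_2v_\infty
\end{aligned}
\end{equation}
hold up to errors $O(\frac{\log\log t}{\log t})$, with
\[
d_1=(\ell+\log2)\cos\varphi,\qquad d_2=(\ell+\log2)\sin\varphi .
\]

\item For some orthogonal $u_\infty,v_\infty\in S^{d-1}$, the relations \eqref{eq:rhombus} hold up to errors $o(1)$, with
\begin{align*}
d_1&=\frac12\log t-\frac{d-3}{4}\log\log t-\frac12\log\log\log t+\frac{c_\star}{2}+\frac12\log\frac32,\\
d_2&=\frac{\sqrt3}{2}\log t-\frac{(3d-1)\sqrt3}{12}\log\log t+\frac{\sqrt3}{6}\log\log\log t\\
&\quad+\frac{\sqrt3}{2}c_\star+\frac{\sqrt3}{6}\log\frac{32}{3}.
\end{align*}
\end{enumerate}
\end{theorem}

\subsection{Difficulties and outline of the proof}
The obstacle is the attraction between like-signed solitons, which could a priori be as strong as the repulsion. The proof in \cite{I4} begins by showing that it is of lower order, through a geometric case analysis and a bootstrap. It then classifies every subsequential limit of the rescaled centers according to the number of interacting pairs, passes to the full limit by a separation argument, and studies each shape through coupled estimates on lengths and angles. We keep the attraction in the equations throughout, and rely on three observations.

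First, every non-collinear balanced configuration of four points determines a symmetric matrix of rank at most one, whatever the signs of the forces (Lemma \ref{lem:balanced}). This one fact is used twice. It shows that the forces cannot cancel, which gives the rate $t^{-1}$. It also shows that, along one sequence of times, either the centers line up or the four distances between opposite signs become equal at leading order.

Second, near a line, the largest angle between the segments joining consecutive centers obeys a maximum principle, regardless of their lengths. Straightness therefore propagates \emph{backward} from the sequence of times (Lemma \ref{lem:straight}).

Third, the four distances between opposite signs are equal exactly when the two diagonals and the segment joining their midpoints are mutually orthogonal. The attraction only rescales the diagonals, so it does not disturb orthogonality. Equality of the distances therefore propagates \emph{forward} from the sequence of times (Lemma \ref{lem:equal}).

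The only results we import are the asymptotics of the interaction function and the local modulation and energy estimates for an arbitrary number of solitons. They are stated in \eqref{eq:F} and Proposition \ref{prop:modulation}.

\subsection{Earlier results}
Multi-solitons of \eqref{DNKG} were first constructed by Feireisl \cite{F}. The examples of C\^ote and Du \cite{CD} include the alternating line and the alternating square. For $d=1$, C\^ote, Martel and Yuan \cite{CMY} described all global solutions.

To our knowledge, \cite{I4} contains the only earlier proof of Theorem \ref{thm:main}, and we retain several of its ideas. These are the use of a rescaled moment of inertia to reach balance equations, the integration of unstable quantities from infinity, the Lyapunov function for the gaps on a line (which is Volterra's function \cite{V}), the monotonicity of the aspect ratio of the rhombus, and the variable $\xi$ in the endpoint regime. Lemma \ref{lem:remainder} is proved in \cite[Lemma 3.11]{I2} under a repulsivity assumption, and in \cite[Lemma 2.1]{I5} without it for another sign pattern in the plane. The paper \cite{I5} also obtains positivity of the interaction energy from lower bounds on the forces, as we do in Proposition \ref{prop:rate}.

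The rank-one argument is adapted from Dziobek's treatment of four-body central configurations \cite{Dz}. Our matrix is an analogue of the shifted Wintner-Conley matrix (see \cite{AF}) and of the stress matrix of rigidity theory \cite{Co}. The maximum principle in Lemma \ref{lem:straight} is the familiar diameter estimate for consensus models, with time reversed.

\subsection{Notation}
All estimates concern large times, and constants may depend on the solution. We write $A\sim B$ if $A\lesssim B\lesssim A$. Throughout,
\[
s=\log t .
\]
A dot denotes $d/dt$. A prime denotes $d/ds=t\,d/dt$, except in $\F'$, the derivative of the function $\F$.

A quantity is \emph{negligible} if it is $O(e^{-\delta s})$ for some $\delta>0$, and $\Neg$ stands for any such quantity. Negligibility is preserved by square roots and by multiplication by powers of $s$. If $f'=\Neg$, then $f$ is a constant plus $\Neg$.

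\section{Preliminaries}

\subsection{The interaction function}
Let $e_1$ be the first coordinate vector. The strength of the force between two solitons at distance $r$ is the $C^1$ function
\[
\F(r)=-\frac{1}{2\alpha\|\partial_1Q\|_{L^2}^2}\int_{\R^d}\partial_1(Q^p)(x)\,Q(x-re_1)\,dx .
\]
By \cite[Sections 2 and 3.3]{I2} (see also \cite[Lemma 2.1]{CMYZ}), it is positive for large $r$, and there is a constant $c_\star=c_\star(d,\alpha,p)$ such that
\begin{equation}\label{eq:F}
\log\F(r)=-r-\frac{d-1}{2}\log r+c_\star+O\Big(\frac1r\Big),\qquad
\frac{\F'(r)}{\F(r)}=-1+O\Big(\frac1r\Big).
\end{equation}
In particular $\F(r)$ is decreasing for large $r$, and
\begin{equation}\label{eq:far}
t\F(r)\lesssim e^{s-r}.
\end{equation}
If a function $r=r(s)\to\infty$ satisfies $t\F(r)\sim1$, then \eqref{eq:F} gives first $r=s+O(\log s)$ and then
\begin{equation}\label{eq:invert}
r=\ell-\log\big(t\F(r)\big)+O\Big(\frac{\log s}{s}\Big).
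\end{equation}

\subsection{Dynamics of $K$-soliton solutions}
For $z=(z_1,\dots,z_K)$, set $r_{ij}=|z_i-z_j|$ and define the force $X=(X_1,\dots,X_K)$ and the interaction energy $V$ by
\[
X_i(z)=-\sum_{j\ne i}\sigma_i\sigma_j\F(r_{ij})\frac{z_i-z_j}{r_{ij}},\qquad
V(z)=-\sum_{i<j}\sigma_i\sigma_j\F(r_{ij}).
\]

\begin{proposition}[{\cite[Lemmas 3.2--3.4]{I2}}]\label{prop:modulation}
The centers of a $K$-soliton solution can be chosen of class $C^1$ so that the following hold for large $t$. For $1<\theta<\min(p-1,2)$,
\begin{equation}\label{eq:mod}
|\dot z-X(z)|\lesssim e^{-\theta D}+N^2 .
\end{equation}
Moreover, there are real functions $\beta_1,\dots,\beta_m,\mathcal E$ of $t$, nonzero real constants $\nu_1,\dots,\nu_m$, and constants $\mu,C>0$ such that
\begin{align*}
|\beta_j|&\lesssim N,& |\dot\beta_j-\nu_j\beta_j|&\lesssim\F(D)+N^2,\\
N^2&\lesssim\mathcal E+C\sum_j\beta_j^2,& \dot{\mathcal E}+2\mu\mathcal E&\le CN\big(\F(D)+N^2\big).
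\end{align*}
\end{proposition}

In the notation of \cite{I2}, the $\beta_j$ are the components $a_k^\pm$ and $b_{k,l}$ of the remainder, with rates $\nu^\pm$ and $-2\alpha$, and $\mathcal E$ is its modified energy. Estimates of this kind go back to \cite[Section 2]{CMYZ}. We use these centers from now on.

\begin{lemma}\label{lem:remainder}
Every $K$-soliton solution satisfies $N\lesssim\F(D)$. Consequently, for some $\delta>0$,
\begin{equation}\label{eq:ode-t}
\dot z=X(z)+O\big(\F(D)^{1+\delta}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $G=N(\F(D)+N^2)$ and $\kappa=\min(\mu,|\nu_1|,\dots,|\nu_m|)$. We have $|\frac{d}{dt}\beta_j^2-2\nu_j\beta_j^2|\lesssim G$. Integrate this from $+\infty$ if $\nu_j>0$ and from a large time $T$ if $\nu_j<0$, and integrate the inequality for $\mathcal E$ from $T$. With $C_0$ independent of $T$, we get
\[
N(t)^2\le C_Te^{-2\kappa t}+C_0\int_T^\infty e^{-2\kappa|t-\tau|}G(\tau)\,d\tau\qquad(t\ge T).
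\]
Call $f\ge0$ \emph{slow} if $f(\tau)\le e^{\kappa|t-\tau|}f(t)$ for all $t,\tau\ge T$. The least slow majorant of $N^2$ is the bounded function $S(t)=\sup_{\tau\ge T}e^{-\kappa|t-\tau|}N(\tau)^2$. Since $\dot z\to0$ by \eqref{eq:mod}, and $N\to0$, we can fix $T$ so that $\F(D)^2$ is slow and $G\le\frac{\kappa}{4C_0}S+C\F(D)^2$ on $[T,\infty)$. Then $e^{-2\kappa t}\lesssim\F(D)^2$, and so
\[
N^2\le\tfrac12S+C\F(D)^2 .
\]
The right-hand side is slow, hence it also majorizes $S$. Thus $N^2\le S\lesssim\F(D)^2$, and \eqref{eq:ode-t} follows from \eqref{eq:F} and \eqref{eq:mod}.
\end{proof}

\subsection{Two differential inequalities}

\begin{lemma}\label{lem:ode}
Let $H\ge0$ be a locally Lipschitz function of large $s$.
\begin{enumerate}
\item If $H$ is bounded and $H'\ge\Neg$ almost everywhere, then $H$ converges. If in addition $\liminf H=0$, then $H=\Neg$.
\item If $H'\le-c\min(H,1)+\psi$ with $c>0$ and $\psi=O(s^{-2})$, then $H=O(s^{-2})$. If moreover $\psi=\Neg$, then $H=\Neg$.
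\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $H-Ce^{-\delta s}$ is nondecreasing for suitable $C,\delta>0$, so it converges and lies below its limit. In (2), for large $s$ we have $H'\le-c/2$ wherever $H\ge1$. Hence eventually $H\le1$ and $H'\le-cH+\psi$, and Gronwall's inequality applies.
\end{proof}

\section{Interactions of four solitons}

For the rest of the paper, $\vec u$ is a $(2,2)$-sign soliton solution, labeled so that $\sigma_k=\sigma(-1)^k$ with $\sigma=\pm1$. The repelling pairs $12$, $23$, $34$, $41$ are called \emph{sides}, and the attracting pairs $13$, $24$ are called \emph{diagonals}.

\subsection{Balanced configurations}

\begin{definition}
Let $\lambda\in\{0,1\}$. Points $Y_1,\dots,Y_4\in\R^d$ with real weights $w_{ij}=w_{ji}$, $i\ne j$, are \emph{$\lambda$-balanced} if $|Y_i-Y_j|\ge1$ for $i\neq j$, with equality whenever $w_{ij}\ne0$, and
\begin{equation}\label{eq:balance}
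\sum_jY_j=0,\qquad\sum_{j\ne i}w_{ij}(Y_i-Y_j)=\lambda Y_i\quad(i=1,\dots,4).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:balanced}
\begin{enumerate}
\item In a $0$-balanced configuration, all weights vanish.
\item In a $1$-balanced configuration with $w_{13}\le0$ and $w_{24}\le0$, either the points lie on a line along which odd and even indices alternate, or all four sides have length $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the points lie on a line, with coordinates $y_1<\dots<y_4$ of sum zero. Only neighbors can carry a nonzero weight. Let $W_k$ be the weight between the $k$th and $(k+1)$th points. Summing \eqref{eq:balance} over the first $k$ points gives
\[
W_k(y_{k+1}-y_k)=-\lambda(y_1+\dots+y_k),\qquad k=1,2,3,
\]
where $y_1+\dots+y_k<0$. If $\lambda=0$, then $W_k=0$. If $\lambda=1$, then $W_k>0$, so no pair of neighbors is a diagonal.

Suppose now that the points are not collinear. Let $M$ be the symmetric $4\times4$ matrix with zero row sums and with $M_{ij}=\frac\lambda4-w_{ij}$ for $i\ne j$. By \eqref{eq:balance},
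\[
\sum_jM_{ij}Y_j=\sum_{j\ne i}M_{ij}(Y_j-Y_i)=-\lambda Y_i+\lambda Y_i=0 .
\]
Thus $\ker M$ contains the vectors $(Y_j\cdot e)_j$, $e\in\R^d$. They span at least two dimensions and are orthogonal to $(1,1,1,1)\in\ker M$, so $M$ has rank at most one. Also
\[
\sum_{i<j}M_{ij}|Y_i-Y_j|^2=-\sum_{i,j}M_{ij}\,Y_i\cdot Y_j=0,
\]
and therefore
\[
\frac12\operatorname{tr}M=\sum_{i<j}M_{ij}\big(|Y_i-Y_j|^2-1\big)=\frac\lambda4\sum_{i<j}\big(|Y_i-Y_j|^2-1\big)\ge0 .
\]
It follows that $M_{ij}=\zeta_i\zeta_j$ for some $\zeta\in\R^4$ with $\sum_i\zeta_i=0$. If $\lambda=0$, the trace vanishes, so $M=0$ and all weights vanish. If $\lambda=1$, then $\zeta_1\zeta_3\ge\frac14$ and $\zeta_2\zeta_4\ge\frac14$. As the sum is zero, $\zeta_1,\zeta_3$ have one sign and $\zeta_2,\zeta_4$ have the other. Each side then has weight $\frac14-\zeta_i\zeta_j>0$, hence length $1$.
\end{proof}

\subsection{The size of the interactions}

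\begin{proposition}\label{prop:rate}
We have $V\sim\F(D)\sim t^{-1}$ and $\dot V=-|\dot z|^2+o(t^{-2})$.
\end{proposition}

\begin{proof}
We claim that $|X|\sim\F(D)$. The upper bound is clear. If the lower bound fails, then $X/\F(D)\to0$ along a sequence of times tending to infinity. After extraction, $-\sigma_i\sigma_j\F(r_{ij})/\F(D)\to w_{ij}$, and each vector $(z_i-z_j)/D$ either converges or tends to infinity in norm. At least one $|w_{ij}|$ equals $1$. By \eqref{eq:F}, $w_{ij}\ne0$ forces $r_{ij}/D\to1$. Group two indices together when $(z_i-z_j)/D$ converges. Each group has a limiting shape, defined up to translation. Place these shapes at mutual distance greater than $1$, with total barycenter $0$. The result is $0$-balanced with weights $w_{ij}$, which contradicts Lemma \ref{lem:balanced}(1).

By \eqref{eq:F} and \eqref{eq:ode-t}, both $-\nabla V$ and $\dot z$ equal $X+o(\F(D))$. Hence
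\[
-\dot V=|\dot z|^2+o\big(\F(D)^2\big)\sim\F(D)^2 .
\]
The function $\F(D)$ is locally Lipschitz in $t$, with derivative $O(\F(D)^2)$. Since $\F(D)$ and $V$ tend to $0$,
\[
\F(D(t))\lesssim\int_t^\infty\F(D(\tau))^2\,d\tau\lesssim V(t)\lesssim\F(D(t)).
\]
Thus $V\sim\F(D)$ and $\frac{d}{dt}V^{-1}\sim1$, which gives $V\sim t^{-1}$.
\end{proof}

Write $h(r)=t\F(r)/r$, leaving the dependence on time implicit. Equation \eqref{eq:ode-t} becomes
\begin{equation}\label{eq:ode}
z_i'=-\sum_{j\ne i}\sigma_i\sigma_j\,h(r_{ij})(z_i-z_j)+\Neg .
\end{equation}
Summing over $i$, we see that the barycenter of the centers is $z_\infty+\Neg$ for some $z_\infty\in\R^d$. We translate so that $z_\infty=0$. Proposition \ref{prop:rate} and \eqref{eq:invert} then give
\begin{equation}\label{eq:basic}
\sum_iz_i=\Neg,\qquad |z'|\lesssim1,\qquad\frac Ds\to1,\qquad r_{ij}\sim s,\qquad h(r_{ij})\lesssim\frac1s .
\end{equation}

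\section{The asymptotic geometry along one sequence of times}

\begin{proposition}\label{prop:sequence}
There is a sequence $s_n\to\infty$ along which one of the following holds.
\begin{itemize}
\item[(L)] After a relabeling that keeps the signs alternating, the unit vectors $v_i=(z_{i+1}-z_i)/r_{i,i+1}$, $i=1,2,3$, converge to a common limit.
\item[(R)] For each of the four sides $ij$, we have $r_{ij}/s\to1$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the bounded functions $Y=z/s$, $U=tV$ and $w_{ij}=-\sigma_i\sigma_j\,s\,h(r_{ij})$. They satisfy
\begin{equation}\label{eq:rescaled}
z_i'=\sum_{j\ne i}w_{ij}(Y_i-Y_j)+\Neg,\qquad U=\sum_{i<j}w_{ij}|Y_i-Y_j| .
\end{equation}
By \eqref{eq:basic} and \eqref{eq:far},
\begin{equation}\label{eq:support}
|Y_i-Y_j|\ge1-o(1),\qquad w_{ij}\big(|Y_i-Y_j|-1\big)\to0 .
\end{equation}
Hence $Y\cdot z'=\sum_{i<j}w_{ij}|Y_i-Y_j|^2+o(1)=U+o(1)$, and Proposition \ref{prop:rate} gives
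\[
U'=U+t^2\dot V=Y\cdot z'-|z'|^2+o(1).
\]
Since $sY'=z'-Y$, we obtain
\[
s\Big(\frac{|Y|^2}{2}+\frac Us\Big)'=-|z'-Y|^2+o(1).
\]
The function in parentheses is bounded and $\int^\infty ds/s=\infty$, so $z'-Y\to0$ along some sequence $s_n\to\infty$. Pass to a subsequence on which $Y$ and the $w_{ij}$ converge. By \eqref{eq:basic}, \eqref{eq:rescaled} and \eqref{eq:support}, the limit is $1$-balanced, and its diagonal weights are nonpositive. Apply Lemma \ref{lem:balanced}(2), and in the collinear case number the points in their order on the line.
\end{proof}

We call $\vec u$ \emph{line-type} in case (L) and \emph{rhombus-type} in case (R). Unlike in \cite{I4}, these terms refer only to the sequence $s_n$.

\section{Asymptotics of line-type solutions}

Assume (L), and put $\rho_i=r_{i,i+1}$ and $y_i=t\F(\rho_i)$ for $i=1,2,3$. Note that $0<y_i\lesssim1$.

\subsection{Convergence of the directions}

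\begin{lemma}\label{lem:straight}
There is $\omega_\infty\in S^{d-1}$ such that $v_i=\omega_\infty+\Neg$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Let $m=\min_{i,j}v_i\cdot v_j$. At any time when $m>0$, the distances $r_{13}$, $r_{24}$ and $r_{14}$ are at least $\sqrt2D$. By \eqref{eq:far}, the corresponding forces are negligible, uniformly over such times. Then \eqref{eq:ode} yields
\begin{equation}\label{eq:chain}
(\rho_iv_i)'=2y_iv_i-\sum_{|k-i|=1}y_kv_k+\Neg ,
\end{equation}
where $k$ ranges over $\{1,2,3\}$. Projecting orthogonally to $v_i$, we find
\begin{equation}\label{eq:directions}
v_i'=-\sum_{|k-i|=1}\frac{y_k}{\rho_i}\big(v_k-(v_k\cdot v_i)v_i\big)+\Neg .
\end{equation}
If $v_i\cdot v_j=m>0$, then for every $k$,
\[
v_j\cdot\big(v_k-(v_k\cdot v_i)v_i\big)\ge m-(v_k\cdot v_i)m\ge0 .
\]
The same holds with $i$ and $j$ exchanged, so $(v_i\cdot v_j)'\le\Neg$. Hence the locally Lipschitz function $H=1-\max(m,0)$ satisfies $H'\ge\Neg$ almost everywhere. Since $H(s_n)\to0$, Lemma \ref{lem:ode}(1) gives $H=\Neg$. Thus $v_i-v_j=\Neg$ for all $i,j$, and \eqref{eq:chain} and \eqref{eq:directions} hold at all large times. The latter now reads $v_i'=\Neg$, and the lemma follows.
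\end{proof}

\subsection{Asymptotics of the gaps}

\begin{lemma}\label{lem:gaps}
Let $\gamma=(\frac32,2,\frac32)$. Then $\rho_i=\ell-\log\gamma_i+O(s^{-1}\log s)$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
By \eqref{eq:chain} and Lemma \ref{lem:straight}, $\rho'=Ay+\Neg$, where
\[
A=\begin{pmatrix}2&-1&0\\-1&2&-1\\0&-1&2\end{pmatrix}
\]
is positive definite and $A\gamma=(1,1,1)$. By \eqref{eq:F},
\[
(\log y_i)'=1-\rho_i'+O(s^{-1})=-\big(A(y-\gamma)\big)_i+O(s^{-1}).
\]
Let $H=\sum_i\big(y_i-\gamma_i-\gamma_i\log(y_i/\gamma_i)\big)$. As $y$ is bounded, $\min(H,1)\lesssim|y-\gamma|^2\lesssim H$. Therefore
\[
H'=-(y-\gamma)\cdot A(y-\gamma)+O\big(s^{-1}|y-\gamma|\big)\le-c\min(H,1)+O(s^{-2}).
\]
Lemma \ref{lem:ode}(2) gives $y=\gamma+O(s^{-1})$, and we conclude by \eqref{eq:invert}.
\end{proof}

\section{Asymptotics of rhombus-type solutions}

\subsection{Equality of the sides}
Assume (R), and set
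\[
x_0=\frac{z_1+z_3-z_2-z_4}{2},\qquad x_1=\frac{z_1-z_3}{2},\qquad x_2=\frac{z_2-z_4}{2}.
\]
The four side vectors $z_i-z_j$, with $i$ odd and $j$ even, are
\[
Z_\tau=x_0+\tau_1x_1+\tau_2x_2,\qquad\tau=(\tau_0,\tau_1,\tau_2)=(1,\pm1,\pm1).
\]
Let $\rho_\tau=|Z_\tau|$ and $m_{jk}=\sum_\tau\tau_j\tau_kh(\rho_\tau)$ for $0\le j,k\le2$. Since $\sum_\tau\tau_jh(\rho_\tau)Z_\tau=\sum_km_{jk}x_k$, the system \eqref{eq:ode} gives
\begin{equation}\label{eq:x}
\begin{aligned}
x_0'&=\sum_km_{0k}x_k+\Neg,\\
x_j'&=\frac12\sum_km_{jk}x_k-2h(2|x_j|)x_j+\Neg\qquad(j=1,2).
\end{aligned}
\end{equation}
By \eqref{eq:basic}, all coefficients here are $O(1/s)$, while $|x_0|\lesssim s$ and $|x_1|\sim|x_2|\sim s$. Let $\rho_-$ and $\rho_+$ be the least and the greatest of the $\rho_\tau$, and let $\Delta=\rho_+-\rho_-$. Since $V\le4\F(\rho_-)\le4\F(D)$, Proposition \ref{prop:rate} gives
\begin{equation}\label{eq:short}
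t\F(\rho_-)\sim1 .
\end{equation}

\begin{lemma}\label{lem:equal}
We have $\Delta=\Neg$, and $x_j\cdot x_k=\Neg$ for $j\ne k$.
\end{lemma}

\begin{proof}
Let $g\in\R^3$ have the components $g_{jk}=x_j\cdot x_k$, $j<k$. Then
\begin{equation}\label{eq:sides}
\rho_\tau^2=\sum_j|x_j|^2+2\sum_{j<k}\tau_j\tau_kg_{jk}.
\end{equation}
The functions $1,\tau_1,\tau_2,\tau_1\tau_2$ of $\tau$ are orthogonal. So $\sum_j|x_j|^2$ is the mean of the $\rho_\tau^2$, and $|g|\sim\rho_+^2-\rho_-^2\sim s\Delta$. By \eqref{eq:x},
\[
g_{jk}'=n_{jk}m_{jk}+O(|g|/s)+\Neg,
\]
where $n_{0k}=|x_k|^2+\frac12|x_0|^2$ for $k=1,2$, and $n_{12}=\frac12(|x_1|^2+|x_2|^2)$. These satisfy $n_{jk}\sim s^2$ and $n_{jk}'=O(s)$. Hence
\[
H:=\sum_{j<k}\frac{g_{jk}^2}{n_{jk}}\sim\Delta^2,\qquad
H'=2\sum_{j<k}m_{jk}g_{jk}+O(H/s)+\Neg .
\]
By \eqref{eq:sides}, the main term is
\begin{align*}
2\sum_{j<k}m_{jk}g_{jk}&=\sum_\tau h(\rho_\tau)\Big(\rho_\tau^2-\sum_j|x_j|^2\Big)\\
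&=\frac18\sum_{\tau,\tilde\tau}\big(h(\rho_\tau)-h(\rho_{\tilde\tau})\big)\big(\rho_\tau^2-\rho_{\tilde\tau}^2\big).
\end{align*}
Every term of the last sum is nonpositive, because $h$ is decreasing in $r$. We keep only the one coming from $\rho_+$ and $\rho_-$. We have $h(\rho_-)\sim1/s$ by \eqref{eq:short}, and $h(\rho_+)\le e^{-\Delta/2}h(\rho_-)$ by \eqref{eq:F}. That term is thus at most a negative constant times $\Delta(1-e^{-\Delta/2})$. So, for some $c,C>0$,
\[
H'\le-2c\min(H,\sqrt H)+CH/s+\Neg .
\]
Put $\eta=c/C$. For large $s$, it follows that
\begin{equation}\label{eq:trap}
H'\le-c\min(H,1)+\Neg\qquad\text{whenever }H\le\eta^2s^2 .
\end{equation}
By (R), $H(s_n)=o(s_n^2)$. Fix $n$ so large that $H(s_n)+1<\eta^2s_n^2$ and the negligible bound in \eqref{eq:trap} has integral less than $1$ over $[s_n,\infty)$. As long as $H\le\eta^2s^2$ after $s_n$, we have $H\le H(s_n)+1<\eta^2s^2$. Hence the condition in \eqref{eq:trap} holds for all $s\ge s_n$, and Lemma \ref{lem:ode}(2) gives $H=\Neg$.
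\end{proof}

\subsection{Coplanarity and convergence of the diagonals}
Put $a=|x_1|$ and $b=|x_2|$.

\begin{lemma}\label{lem:plane}
We have $x_0=\Neg$, $x_1=au_\infty+\Neg$ and $x_2=bv_\infty+\Neg$ for some orthogonal $u_\infty,v_\infty\in S^{d-1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:equal}, $m_{jk}=4h(\rho_-)\delta_{jk}+\Neg$. So \eqref{eq:x} reduces to
\begin{equation}\label{eq:reduced}
x_0'=4h(\rho_-)x_0+\Neg,\qquad x_j'=2\big(h(\rho_-)-h(2|x_j|)\big)x_j+\Neg\quad(j=1,2).
\end{equation}
Thus $(x_j/|x_j|)'=\Neg$ for $j=1,2$, and the two limits are orthogonal by Lemma \ref{lem:equal}. Next, \eqref{eq:reduced} gives
\[
\Big(\frac{x_0}{a^2}\Big)'=4h(2a)\frac{x_0}{a^2}+\Neg .
\]
Hence $H=|x_0|^2/a^4$ satisfies $H'\ge\Neg$. Since $H=O(s^{-2})$, Lemma \ref{lem:ode}(1) shows that $H$, and with it $x_0$, is negligible.
\end{proof}

Write $(a,b)=(r\cos\phi,r\sin\phi)$ with $r>0$ and $0<\phi<\frac\pi2$. By \eqref{eq:sides} and the last two lemmas, $r=\rho_-+\Neg$. Hence $t\F(r)\sim1$ and $r/s\to1$. In these variables, \eqref{eq:reduced} yields
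\begin{align}
r'&=2t\F(r)-t\F(2a)\cos\phi-t\F(2b)\sin\phi+\Neg,\label{eq:r}\\
\phi'&=\big(h(2a)-h(2b)\big)\sin2\phi+\Neg.\label{eq:phi}
\end{align}
The main term in \eqref{eq:phi} has the sign of $\phi-\frac\pi4$. By Lemma \ref{lem:ode}(1), $(\phi-\frac\pi4)^2$ converges. As $\phi$ is continuous, it has a limit $\varphi$. Since $2a,2b\ge D$ and $D/r\to1$, we have
\[
\frac\pi6\le\varphi\le\frac\pi3 .
\]

\subsection{The interior regime}

\begin{lemma}\label{lem:interior}
If $\frac\pi6<\varphi<\frac\pi3$, then $\phi=\varphi+\Neg$ and $r=\ell+\log2+O(s^{-1}\log s)$.
\end{lemma}

\begin{proof}
Both $2a/s$ and $2b/s$ have limits greater than $1$, so $t\F(2a)$ and $t\F(2b)$ are negligible by \eqref{eq:far}. Hence $\phi'=\Neg$ and $r'=2t\F(r)+\Neg$. By \eqref{eq:F},
\begin{equation}\label{eq:integrate}
\Big(\frac1{\F(r)}\Big)'=\big(1+O(s^{-1})\big)\frac{r'}{\F(r)}=2e^s\big(1+O(s^{-1})\big).
\end{equation}
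Integration gives $t\F(r)=\frac12+O(s^{-1})$, and \eqref{eq:invert} applies.
\end{proof}

\subsection{The endpoint regime}

\begin{lemma}\label{lem:endpoint}
If $\varphi=\frac\pi3$, then $r=\ell+\log2+o(1)$, and $\xi=2a-r$ satisfies
\[
\xi=\log s-\log\log s+\log\tfrac34+o(1).
\]
\end{lemma}

\begin{proof}
Let $q=\xi/r=2\cos\phi-1$, so that $q\to0$. We have $t\F(2b)=\Neg$ by \eqref{eq:far}, and $\F(2a)=(1+o(1))e^{-\xi}\F(r)$ by \eqref{eq:F}. Since $\xi=o(s)$, negligible terms are $o(e^{-\xi})$. Thus \eqref{eq:phi} gives
\begin{equation}\label{eq:q}
rq'=-\big(\tfrac32+o(1)\big)\,t\F(r)\,e^{-\xi}.
\end{equation}
In particular $q$ decreases strictly to $0$, so $q>0$ and $\xi>0$.

As $r'=O(1)$, we have $\xi'=r'q+rq'\le o(1)-ce^{-\xi}$. Fix $B>0$. If $\xi\le B$ at a sufficiently late time, then $\xi'\le-\frac c2e^{-B}$ from that time on, which contradicts $\xi>0$. Hence $\xi\to\infty$, and \eqref{eq:r} becomes $r'=(2+o(1))t\F(r)$. Integrating as in \eqref{eq:integrate}, we get $t\F(r)\to\frac12$. By \eqref{eq:invert} this proves the formula for $r$. It also shows that
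\[
r'\to1,\qquad rq'e^\xi\to-\tfrac34,\qquad sq\to\infty .
\]

The positive function $P=qe^\xi$ therefore satisfies
\[
P'=q\Big(r'P+rq'e^\xi\big(1+\xi^{-1}\big)\Big)=qr'\big(P-\tfrac34+o(1)\big).
\]
Fix $\eta>0$. If $P\le\frac34-\eta$ at a sufficiently late time, then $P'\le-1/s$ from that time on, which contradicts $P>0$. If $P\ge\frac34+\eta$ at a sufficiently late time, then $P'\ge P/s$ from that time on, so $P\gtrsim s$. In that case
\[
(\log q)'=\frac{rq'e^\xi}{rP}=O(s^{-2}),
\]
which contradicts $q\to0$. We conclude that $P\to\frac34$, that is, $\xi e^\xi=(\frac34+o(1))s$. Taking logarithms gives $\xi+\log\xi=\log s+\log\frac34+o(1)$. Hence $\xi/\log s\to1$, and the formula for $\xi$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:remainder} and Proposition \ref{prop:rate} give \eqref{eq:remainder}. Recall that we have translated $z_\infty$ to the origin, so that $\sum_iz_i=\Neg$. By Proposition \ref{prop:sequence}, (L) or (R) holds.

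In case (L), Lemmas \ref{lem:straight} and \ref{lem:gaps} give
\[
z_{i+1}-z_i=(\ell-\log\gamma_i)\,\omega_\infty+O(s^{-1}\log s),\qquad i=1,2,3 .
\]
The constants in alternative (1) satisfy $c_{i+1}-c_i=-\log\gamma_i$ and $\sum_ic_i=0$, so this alternative holds.

In case (R), Lemma \ref{lem:plane} gives \eqref{eq:rhombus} with $(a,b)$ in place of $(d_1,d_2)$ and with negligible errors. If $\frac\pi6<\varphi<\frac\pi3$, Lemma \ref{lem:interior} yields alternative (2). Otherwise we may assume that $\varphi=\frac\pi3$, because the relabeling $(z_2,z_1,z_4,z_3)$ exchanges $a$ and $b$ and replaces $\sigma$ by $-\sigma$. Then
\[
a=\frac{r+\xi}{2},\qquad b=\sqrt{r^2-a^2}=\frac{\sqrt3}{2}\,r-\frac{\sqrt3}{6}\,\xi+O\Big(\frac{\xi^2}{r}\Big).
\]
Substituting the expansions of Lemma \ref{lem:endpoint}, we find $a=d_1+o(1)$ and $b=d_2+o(1)$ with $d_1,d_2$ as in alternative (3).
\end{proof}

\end{document}
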